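# The exact order of the supremum of a class of multiple random integrals

Claude

*Autonomous unpublished manuscript*

*Summary:* We study the supremum of the $k$-fold integrals with respect to a normalized empirical measure over an $L_2$-dense class of bounded functions. Its largest possible quantiles are determined up to a factor depending only on $k$. This is done for every sample size, variance bound and probability level, and for every parameter $D$ and exponent $L\ge2$ of the class. The same formula is optimal for Vapnik–Červonenkis classes. In the Gaussian range we also find the best constant in the exponent, which equals that of a single integral. The upper bounds hold for degenerate $U$-statistics of independent, not necessarily identically distributed variables as well.

## 1. Introduction. Statement of the results

Let $n\ge k\ge 1$. Let $\xi_1,\dots,\xi_n$ be independent random variables on $(X,\mathcal X)$ with a common non-atomic distribution $\mu$, and let $\mu_n$ be their empirical measure. For a bounded measurable function $f$ on $X^k$ put
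$$
J_{n,k}(f)=\frac{n^{k/2}}{k!}\int' f(x_1,\dots,x_k)\prod_{s=1}^k(\mu_n-\mu)(dx_s),\tag{1.1}
$$
where the prime indicates that the diagonals are left out.

We also treat a second model. Here the $\xi_j$ are independent with arbitrary distributions $\mu_j$, we write $\mu=\frac1n\sum_j\mu_j$, and
$$
U_{n,k}(f)=n^{-k/2}\sum_{j_1,\dots,j_k\text{ distinct}}\int f(x_1,\dots,x_k)\prod_{s=1}^k(\delta_{\xi_{j_s}}-\mu_{j_s})(dx_s).\tag{1.2}
$$
If the $\mu_j$ agree and $f$ is canonical (its integral in each variable is zero), this is the usual normalized degenerate $U$-statistic. The symbol $Z(f)$ stands for $k!J_{n,k}(f)$ in the first model and for $U_{n,k}(f)$ in the second.

**Definition of $L_2$-dense classes.** *A class $\mathcal F$ is $L_2$-dense with parameter $D$ and exponent $L$ if, for every probability measure $\nu$ and every $0<\varepsilon\le1$, it has a subset of at most $D\varepsilon^{-L}$ elements whose open $\varepsilon$-balls in $L_2(\nu)$ cover $\mathcal F$.*

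Throughout, $\mathcal F$ is a countable $L_2$-dense class on $X^k$ with parameter $D\ge1$ and exponent $L\ge1$, and for some $0<\sigma\le1$
$$
\sup|f|\le1,\qquad \int f^2\,d\mu^k\le\sigma^2\qquad\text{for all }f\in\mathcal F.\tag{1.3}
$$
The letters $C$ and $c$ denote positive constants depending only on $k$.

Major [8] proved that if $D\le n^\beta$, then
$$
P\Big(\sup_{\mathcal F}|J_{n,k}(f)|\ge x\Big)\le CDe^{-c(x/\sigma)^{2/k}}\quad\text{for } n\sigma^2\ge\Big(\frac x\sigma\Big)^{2/k}\ge C(L+\beta+1)^{3/2}\log\frac2\sigma .\tag{1.4}
$$
Our aim is the optimal estimate, with no relation assumed between the parameters. For $t>0$ define
$$
h=t+\log D+L,\qquad p=h+L\log\frac1\sigma,\qquad \Theta=\frac p{n\sigma^2},\qquad\lambda=\log(e+\Theta),
$$
$$
m=\min\Big(n,\frac p\lambda\Big),\qquad q=\min(n,\,h+\log n),
$$
and
$$
\Phi=\Phi(t)=\Phi_1+\Phi_2,\qquad \Phi_1=\sigma\min(p,n)^{k/2},\qquad\Phi_2=\frac m{\sqrt n}\,q^{(k-1)/2}.\tag{1.5}
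$$

**Theorem 1.** *In both models,*
$$
P\Big(\sup_{f\in\mathcal F}|Z(f)|>C\Phi(t)\Big)\le e^{-t}\qquad\text{for all }t>0.
$$

**Theorem 2.** *Let $n\ge k$, $0<\sigma\le1$, $D\ge1$, $L\ge2$ and $t\ge1$. There are a non-atomic probability space and a finite class $\mathcal F$ of canonical functions, $L_2$-dense with parameter $D$ and exponent $L$ and satisfying (1.3), such that for an i.i.d. sample*
$$
P\Big(\sup_{f\in\mathcal F}|Z(f)|\ge c\,\Phi(t)\Big)\ge e^{-t}.
$$
*The subgraphs of the functions of $\mathcal F$ have Vapnik–Červonenkis dimension at most $C(L+\log D)$.*

The term $\Phi_1$ is Gaussian. The term $\Phi_2$ describes $m$ exceptional sample points, each of which contributes an integral of order $k-1$. Note that $q$ does not contain the entropy $L\log\frac1\sigma$.

Theorem 2 makes no claim for $L<2$. The indicators of half-lines already require exponent 2.

The next result concerns the constants.

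**Theorem 3.** *Let $p\le n\sigma^2$. In both models the following hold.*

*(a) For all $x>0$,*
$$
P\Big(\sup_{\mathcal F}|Z(f)|>x+C\sigma L^{1/2}p^{(k-1)/2}\Big)\le e^{-p}+D\sigma^{-L}e^{\sqrt{Lp}}\sup_{\mathcal F}P(|Z(f)|>x).
$$

*(b)*
$$
P\Big(\sup_{\mathcal F}|Z(f)|>\sigma\Big(\sqrt{2p}+C\sqrt L+\frac{Cp}{\sigma\sqrt n}\Big)^k\Big)\le e^{-t}.
$$

The factor $\sqrt2$ cannot be decreased; see Section 5. In the form of (1.4) we obtain the following.

**Corollary 1.** *Put $u=(x/\sigma)^{2/k}$. If $u\le n\sigma^2$, then*
$$
P\Big(\sup_{\mathcal F}|Z(f)|\ge x\Big)\le D(e/\sigma)^Le^{-cu}.
$$
*For every $0<\varepsilon<1$ there are $M,\delta>0$, depending only on $k$ and $\varepsilon$, such that*
$$
P\Big(\sup_{\mathcal F}|Z(f)|\ge x\Big)\le D(M/\sigma)^Le^{-(1-\varepsilon)u/2}\qquad\text{if } u\le\delta n\sigma^2 .
$$

A class bounded by 1 whose subgraphs have Vapnik–Červonenkis dimension $V\ge1$ is $L_2$-dense with $L=2V$ and $D=C^V$ ([13], Theorem 2.6.7). Theorem 1, together with Theorem 2 for $D=1$ and $L=V/C$, therefore gives:

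**Corollary 2.** *Let $V\ge V_0(k)$ and $t\ge1$. Among countable classes of dimension at most $V$ that satisfy (1.3), the largest upper $e^{-t}$-quantile of $\sup|Z(f)|$ is of order $\Phi(t)$, computed with $D=1$ and $L=V$.*

Let us compare these results with earlier ones. Moment bounds for degenerate $U$-processes that take the variance into account were given by Giné and Mason [6] and by Chen and Kato [3]. For $k=1$, Major [10] treated all values of $\sigma$, with bounds that are sharp when $D$ and $L$ stay bounded.

The closest result for general $k$ known to us is due to Minsker and Yao ([11], Corollary 1 and the remarks after it). For degenerate $U$-statistics of fixed order and i.i.d. samples it gives, in our notation, the level
$$
C\big(\sigma p^{k/2}+n^{-1/2}p^{(k+1)/2}\big).
$$
So for $U$-statistics the exponent $3/2$ in (1.4) has already been removed. When $p\ge n\sigma^2$, Theorem 1 divides the second term by at least $\lambda(p/q)^{(k-1)/2}$, and Theorem 2 shows that nothing more can be gained. For example, let $\sigma=1/n$, $D=t=1$ and $\log n\le L\le n/\log n$. The true order is then $n^{-1/2}L^{(k+1)/2}$, while the earlier bound is larger by the factor $(\log n)^{(k+1)/2}$.

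The constant $1/2$ of Corollary 1 was obtained for a single $U$-statistic of an i.i.d. sample in [9]. In [8] it is suggested that Alexander's results for $k=1$ (see [1]) extend to multiple integrals. Those results allow different distributions and have almost the constants of a single integral. Theorem 3 confirms the suggestion, provided that (1.2) is used when the distributions differ.

This proviso is needed. Let $\mu_j$ be uniform on $[\frac{j-1}n,\frac jn)$, and let $f(x,y)$ indicate that $x$ and $y$ lie in the same such interval. Then $\int f^2d\mu^2=1/n$, but (1.1) gives $2J_{n,2}(f)=-1$.

The main step of our proof shows that, simultaneously for all $f\in\mathcal F$, damping a few sample points brings the empirical $L_2$-norm of $f$ under control. The idea comes from the deletion method of Rödl and Ruciński [12] and Janson and Ruciński [7]. Here the deletion is carried out by Lipschitz weights, so that the class remains $L_2$-dense.

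Section 2 reduces Theorem 1 to Proposition 1. Section 3 contains the tools, and Section 4 proves this proposition. Theorem 3 is proved in Section 5 and Theorem 2 in Section 6. The Appendix contains an estimate for a single function.

## 2. Reduction of Theorem 1 to an estimate on randomized sums

The number $\Phi$ depends on $t$ and $D$ only through $h$, and it is increasing in $h$. Replacing $h$ by $\kappa h$, $\kappa\ge1$, multiplies it by at most $\kappa^{(k+1)/2}$. Hence we may add a constant to $t$, or multiply $D$ by $C^L$.

A subclass of $\mathcal F$ is $L_2$-dense with parameter $2^LD$ and exponent $L$. By monotone convergence we may therefore assume in Sections 2–4 that $\mathcal F$ is finite.

In the second model take $k$ independent copies $(\xi_{j,s})_{j\le n}$, $1\le s\le k$, of the sample. Let $\varepsilon_{j,s}$ be independent symmetric signs, independent of these copies. Put
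$$
R(f)=n^{-k/2}\sum_{j_1,\dots,j_k=1}^n\varepsilon_{j_1,1}\cdots\varepsilon_{j_k,k}\,f(\xi_{j_1,1},\dots,\xi_{j_k,k}).
$$

**Proposition 1.** *For all $t>0$ we have $P(\sup_{\mathcal F}|R(f)|>C\Phi(t))\le Ce^{-t}$.*

*Deduction of Theorem 1.* After shifting $t$, the proposition gives
$$
P\big(\sup|R(f)|>C\kappa^{(k+1)/2}\Phi(r)\big)\le e^{-\kappa r}\qquad\text{for }\kappa,r\ge1 .
$$
Integration yields $\|\sup|R(f)|\|_r\le C\Phi(r)$.

Next we use a standard decoupling argument (cf. [4]). Colour the indices $1,\dots,n$ independently and uniformly with $k$ colours, and let $I_s$ be the $s$-th colour class. A $k$-tuple of distinct indices lies in $I_1\times\dots\times I_k$ with probability $k^{-k}$. Thus $U_{n,k}(f)$ is $k^k$ times the average over the colourings of
$$
n^{-k/2}\int f\prod_{s=1}^k\sum_{j\in I_s}(\delta_{\xi_j}-\mu_j)(dx_s).
$$
For a fixed colouring the $k$ factors are independent, so we may write $\xi_{j,s}$ for $\xi_j$ in the $s$-th one. By Jensen's inequality, adding the missing centred terms with $j\notin I_s$ does not decrease the $L_r$-norm of the supremum. The usual symmetrization inequality, applied to each factor, now gives
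$$
\big\|\sup|U_{n,k}(f)|\big\|_r\le(2k)^k\big\|\sup|R(f)|\big\|_r\le C\Phi(r).\tag{2.1}
$$

For $W\subset\{1,\dots,k\}$ let $\Pi_Wf$ be obtained by integrating out the variables outside $W$ with respect to $\mu$. In the first model, almost surely,
$$
k!J_{n,k}(f)=n^{-k/2}\sum_W(-n)^{k-|W|}\sum_{j_s,\ s\in W,\text{ distinct}}\Pi_Wf(\xi_{j_s},\,s\in W).
$$
Non-atomicity is needed only for this formula, which can serve as the definition for a general $\mu$. Substituting $\delta_{\xi_j}=(\delta_{\xi_j}-\mu)+\mu$ we get, as in Section 2 of [8],
$$
k!J_{n,k}(f)=\sum_{V\subset\{1,\dots,k\}}c_{|V|}\,U_{n,|V|}(\Pi_Vf).\tag{2.2}
$$
Here $U_{n,0}$ is the identity on constants, and
$$
c_v=n^{-(k-v)/2}\sum_{i=0}^{k-v}\binom{k-v}i(-n)^{k-v-i}\frac{(n-v)!}{(n-v-i)!}.
$$
This is the $(k-v)$-th derivative at $0$ of $e^{-z\sqrt n}(1+z/\sqrt n)^{n-v}$. That function is bounded by $2^ke$ on $|z|\le\frac12$. Hence $|c_v|\le C$, and $c_k=1$.

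By the Schwarz inequality the classes $\Pi_V\mathcal F$ satisfy our conditions with the same $D$, $L$ and $\sigma$. Moreover $\Phi$ increases with $k$, and $|\Pi_\emptyset f|\le\sigma\le\Phi$. So (2.1) and (2.2) give $\|\sup|Z(f)|\|_r\le C\Phi(r)$ in both models. Markov's inequality with $r=\max(t,1)$ proves Theorem 1. ∎

## 3. The tools of the proof

We begin with some relations between the parameters.

**Lemma 1.**

*(a) $m\le3\sqrt{nq}$. In particular, $\Phi_2\ge cn^{k/2}$ if $m=n$.*

*(b) If $\Theta\le A$, then $\Phi_2\le C(k,A)\Phi_1$.*

*(c) If $p\ge n\sigma$ and $m<n$, then $\Theta^{1/4}\Phi_1\le C\Phi_2$.*

*(d) If $p<n\sigma$, then $m=p/\lambda$ and $\lambda p\le C\sqrt{nq}$.*

*Proof.* (a) We may assume $q<n$, so that $L\le h\le q$. We have
$$
2\log\frac1\sigma=\log\frac nL+\log\frac L{n\sigma^2}\le\log\frac nL+\lambda .
$$
Therefore $p/\lambda\le h+\frac L2\log\frac nL+\frac L2\le 2q+\sqrt{nL}\le3\sqrt{nq}$.

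(b) The identity $\log n=\log p+2\log\frac1\sigma+\log\frac1\Theta$ gives
$$
q\le h+\log n\le p\,\big(3+\log^+(1/\Theta)\big).\tag{3.1}
$$
Also $m/\sqrt n\le p/\sqrt n=\sigma\sqrt{p\Theta}$ and $p\le An$. The claim follows.

(c) Here $\Theta\ge1/\sigma$, so $p\le2\lambda h$ and $\min(p,n)\le2\lambda q$. Since $\sigma\sqrt p=\Theta^{-1/2}\lambda m/\sqrt n$, we get $\Phi_1\le C\Theta^{-1/2}\lambda^{(k+1)/2}\Phi_2$.

(d) Here $p<n$, $\lambda\le\log(e+1/\sigma)$ and $q\ge h\ge p/\log(e/\sigma)$. Hence $p/\sqrt{nq}\le(\sigma\log(e/\sigma))^{1/2}\le C/\lambda$. ∎

The next lemma uses the ghost sample of Vapnik and Červonenkis [14]. As in Devroye [5], the ghost sample is much larger than the original one. We work in the second model.

**Lemma 2.** *Let $\mathcal G$ be a finite class of functions $g:X\to[0,\tau]$ with $\int g^2d\mu\le v^2$. Suppose that it contains a $v$-net of at most $N$ elements in $L_2(\nu)$ for every probability measure $\nu$. Let $K\ge6$ be an integer, and put $d=Knv^2/\tau^2$. Then*
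$$
P\Big(\sup_{\mathcal G}\sum_{j=1}^ng^2(\xi_j)>16Knv^2\Big)\le2N(2e/K)^{9d}.
$$

*Proof.* By scaling, let $\tau=1$. Take an array consisting of $K$ independent copies of each $\xi_j$. Realize $\xi_j$ by choosing one of its copies uniformly, independently for different $j$. Let $a(g)^2$ be the sum of $g^2$ over the chosen points and $b(g)^2$ the sum over the others.

Given the choices and the chosen points, $b(g)^2$ has expectation at most $d$. So $b(g)^2\le2d$ with conditional probability at least $\frac12$. The probability in the lemma is thus at most
$$
2P\big(a(g)>4\sqrt d\text{ and } b(g)\le\sqrt{2d}\text{ for some } g\big).
$$

Now fix the array, and take a $v$-net for its empirical measure. Each $g$ is within Euclidean distance $v\sqrt{Kn}=\sqrt d$ of a member of the net. On the last event, some member $g'$ of the net therefore satisfies $a(g')^2>9d$ and $b(g')^2<6d$.

The number $T=a(g')^2+b(g')^2$ is determined by the array, and on this event $a(g')^2\ge y:=\max(9d,T/2)$. But $a(g')^2$ is a sum of independent $[0,1]$-valued variables, with expectation $T/K$. Chernoff's bound shows that it reaches $y$ with probability at most $(eT/Ky)^y\le(2e/K)^{9d}$. Sum over the net. ∎

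Let $\hat\mu_s$ be the empirical measure of $(\xi_{j,s})_{j\le n}$, and put $\rho_s=\hat\mu_1\times\dots\times\hat\mu_s\times\mu^{k-s}$. We write $\|\cdot\|_\nu$ for the norm of $L_2(\nu)$.

**Lemma 3 (Uniform deletion lemma).** *Let $K\ge30$ be an integer, and put $d=kp/\log K$. There are weights $w_{s,f}:X\to[0,1]$, for $1\le s\le k$ and $f\in\mathcal F$, which depend on the $\xi_{j,s}$ but not on the signs, with the following properties.*

*The functions $f^*=f\prod_sw_{s,f}(x_s)$ form an $L_2$-dense class with exponent $L$ and parameter $D(2/\sigma)^{kL}$. With probability at least $1-2ke^{-t}$,*
$$
\|f^*\|_{\rho_k}\le(16K)^{k/2}\sigma\quad\text{and}\quad\#\{j:\ w_{s,f}(\xi_{j,s})<1\}\le16d\qquad\text{for all $f$ and $s$}.
$$

*Proof.* If $d\ge n$, take all weights equal to zero. Otherwise put
$$
\sigma_s=(16K)^{s/2}\sigma,\qquad\tau_s^2=Kn\sigma_{s-1}^2/d,
$$
so that $\tau_s\ge\sigma$.

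Start from $f_0=f$. Let $a_{s,f}(x)$ be the $L_2$-norm of the section $x_s=x$ of $f_{s-1}$, taken with respect to the other $k-1$ factors of $\rho_{s-1}$. Define
$$
w_{s,f}=\min(1,\tau_s/a_{s,f}),\qquad f_s=f_{s-1}\,w_{s,f}(x_s).
$$
These objects depend only on the first $s-1$ samples, and $f^*=f_k$.

For a probability measure $\kappa$ on $X$, let $\tilde\kappa$ be $\rho_{s-1}$ with its $s$-th factor replaced by $\kappa$. The triangle inequality gives
$$
\|a_{s,f}-a_{s,g}\|_\kappa\le\|f_{s-1}-g_{s-1}\|_{\tilde\kappa}.
$$
The map $a\mapsto\min(1,\tau_s/a)$ has Lipschitz constant $1/\tau_s\le1/\sigma$. So if $\nu$ is a probability measure on $X^k$ with $s$-th marginal $\kappa$, then
$$
\|f_s-g_s\|_\nu\le\|f_{s-1}-g_{s-1}\|_\nu+\frac1\sigma\|f_{s-1}-g_{s-1}\|_{\tilde\kappa}\le\frac2\sigma\|f_{s-1}-g_{s-1}\|_{(\nu+\tilde\kappa)/2}.
$$
By induction, the classes $\{f_s\}$ and $\mathcal G_s=\{\min(a_{s,f},\tau_s)\}$ are $L_2$-dense with exponent $L$ and parameter $D(2/\sigma)^{kL}$. In particular, $\mathcal G_s$ has $\sigma$-nets of at most $e^{(k+1)p-t}$ elements.

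Suppose that $\|f_{s-1}\|_{\rho_{s-1}}\le\sigma_{s-1}$ for all $f$. For $s=1$ this is (1.3). Condition on the first $s-1$ samples, and apply Lemma 2 to $\mathcal G_s$ with $v=\sigma_{s-1}$ and $\tau=\tau_s$. As $2e/K\le K^{-1/2}$, the exceptional probability is at most
$$
2e^{(k+1)p-t}K^{-9d/2}\le2e^{-t}.
$$
Outside the exceptional event, all $f$ satisfy
$$
n\|f_s\|^2_{\rho_s}=\sum_j\min\big(a_{s,f}(\xi_{j,s}),\tau_s\big)^2\le n\sigma_s^2=16d\tau_s^2 .
$$
This continues the induction. It also shows that $a_{s,f}(\xi_{j,s})>\tau_s$ for at most $16d$ indices $j$. ∎

The last tool is a localized form of the chaining argument for Rademacher chaos (cf. [2], [4]). For a function $a$ on $\{1,\dots,n\}^l$, $0\le l\le k$, put
$$
\|a\|^2=n^{-l}\sum a(j_1,\dots,j_l)^2,\qquad Y(a)=n^{-l/2}\sum a(j_1,\dots,j_l)\,\varepsilon_{j_1,1}\cdots\varepsilon_{j_l,l}.
$$

**Lemma 4.** *Let $\mathcal H$ be a finite class of such functions, bounded by 1. Suppose that it contains $\varepsilon$-nets for $\|\cdot\|$ of at most $D\varepsilon^{-L}$ elements, for $0<\varepsilon\le1$. With probability at least $1-e^{-t}$, all non-zero $a\in\mathcal H$ satisfy*
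$$
|Y(a)|\le C\|a\|\min\Big(n,\ t+\log D+L\log\frac e{\|a\|}\Big)^{l/2}.
$$

*Proof.* The bound with $n$ is the Schwarz inequality. Khinchin's and Minkowski's inequalities, applied $l$ times, give $\|Y(a)\|_r\le r^{l/2}\|a\|$ for $r\ge2$. Hence
$$
P\big(|Y(a)|>er^{l/2}\|a\|\big)\le e^{-r}.
$$
Let $\mathcal H_i$ be a $2^{-i}$-net, $i\ge0$. Apply the last bound with $r_i=4(t+\log D+L(i+1))$ to all members of $\mathcal H_i$ and of $\mathcal H_{i+1}-\mathcal H_i$. The total exceptional probability is at most $\sum_i2D^24^{(i+1)L}e^{-r_i}\le e^{-t}$.

Let $2^{-i-1}<\|a\|\le2^{-i}$, and let $a_j\in\mathcal H_j$ be nearest to $a$. Outside the exceptional event,
$$
|Y(a)|\le|Y(a_i)|+\sum_{j\ge i}|Y(a_{j+1}-a_j)|\le C\sum_{j\ge i}2^{-j}r_j^{l/2}\le C2^{-i}r_i^{l/2}.\qquad∎
$$

## 4. The proof of Proposition 1

If $m=n$, then $|R(f)|\le n^{k/2}\le C\Phi$ by Lemma 1(a). So let $m=p/\lambda<n$. We first exclude finitely many events, of total probability at most $Ce^{-t}$.

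*Sections.* Let $V\subset\{1,\dots,k\}$ be non-empty, and fix indices $j_V=(j_s)_{s\in V}$. Consider $f(\xi_{j_1,1},\dots,\xi_{j_k,k})$ as a function of the remaining indices. Let $b_{V,j_V}(f)\le1$ be its norm in the sense of Lemma 4, and let $R_{V,j_V}(f)$ be the corresponding normalized Rademacher sum.

There are fewer than $(2n)^k$ pairs $(V,j_V)$. Apply Lemma 4 to each of them, conditionally on the samples, with $t+k\log(2n)$ in place of $t$. Since $b\log^{k/2}(e/b)\le Cb^{1/2}$ for $0<b\le1$, we may assume that
$$
|R_{V,j_V}(f)|\le C\,b_{V,j_V}(f)^{1/2}\,q^{(k-|V|)/2}\qquad\text{for all } f,\ V,\ j_V.\tag{4.1}
$$

*Two deletions.* Apply Lemma 3 with
$$
K_1=30\qquad\text{and}\qquad K_2=\big\lceil30(e+\Theta)^{1/(2k)}\big\rceil .
$$
Denote the sets $\{j:w_{s,f}(\xi_{j,s})<1\}$ by $S_s=S_s(f)$ for $K_1$ and by $T_s=T_s(f)$ for $K_2$. Since $\log K_2\ge\lambda/(2k)$, we may assume that $|S_s|\le Cp$ and $|T_s|\le Cm$.

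For both values of $K$, apply Lemma 4 to the class $\{f^*\}$, conditionally on the samples. With $x=\|f^*\|_{\rho_k}$, the second entry of the minimum in that lemma is at most $Cp(1+\log^+(\sigma/x))$. Also
$$
x\big(1+\log^+(\sigma/x)\big)^{k/2}\le C\max(x,\sigma).
$$
Hence we may assume that
$$
|R(f^*)|\le CK^{k/2}\Phi_1\qquad\text{for all } f.\tag{4.2}
$$

The identity $1-\prod_sw_s=\sum_{V\ne\emptyset}(-1)^{|V|+1}\prod_{s\in V}(1-w_s)$ gives, for $K=K_1$,
$$
|R(f)-R(f^*)|\le\sum_{V\ne\emptyset}n^{-|V|/2}\sum_{j_s\in S_s,\ s\in V}|R_{V,j_V}(f)|.\tag{4.3}
$$
For $K=K_2$ the same holds with $T_s$ in place of $S_s$. The rest of the proof is deterministic.

*The case $p\ge n\sigma$.* We use $K_2$. Here $\Theta\ge1$, so $K_2^{k/2}\le C\Theta^{1/4}$. Relations (4.1)–(4.3) and parts (a) and (c) of Lemma 1 yield
$$
|R(f)|\le C\Theta^{1/4}\Phi_1+C\sum_{v=1}^k\Big(\frac m{\sqrt n}\Big)^vq^{(k-v)/2}\le C\Phi_2.
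$$

*The case $p<n\sigma$.* We use $K_1$, so $|R(f^*)|\le C\Phi_1$. By Lemma 1(d), a set $V$ with $|V|=v\ge2$ contributes to (4.3) at most
$$
C\Big(\frac p{\sqrt n}\Big)^vq^{(k-v)/2}=C\Phi_2\,\lambda\Big(\frac p{\sqrt{nq}}\Big)^{v-1}\le C\Phi_2.
$$
For $V=\{s\}$ write $b_j=b_{\{s\},j}(f)$. By (4.1) it remains to prove
$$
\sum_{j\in S_s}b_j^{1/2}\le Cm.\tag{4.4}
$$
If $\Theta\le1$, then $m\ge p/2$ and (4.4) is clear.

If $\Theta>1$, we use the second deletion. The indices in $T_s$ contribute at most $Cm$ to (4.4). For $j\notin T_s$, split the average defining $b_j^2$ into two parts. The tuples for which some other index $j_{s'}$ lies in $T_{s'}$ contribute at most $Cm/n$. On the remaining tuples $f$ agrees with the function $f^*$ belonging to $K_2$. Therefore
$$
\sum_{j\in S_s\setminus T_s}b_j^2\le n(16K_2)^k\sigma^2+Cp\,\frac mn\le Cp\,\Theta^{-1/2}.
$$
In the last step we used $n\sigma^2=p/\Theta$ and $m/n<\sigma<1/\Theta$. Hölder's inequality now gives
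$$
\sum_{j\in S_s\setminus T_s}b_j^{1/2}\le|S_s|^{3/4}\big(Cp\,\Theta^{-1/2}\big)^{1/4}\le Cp\,\Theta^{-1/8}\le Cp/\lambda .
$$
This is (4.4). Proposition 1, and with it Theorem 1, is proved. ∎

## 5. The proof of Theorem 3 and Corollary 1

*Proof of part (a).* Put $u=\sqrt{p/L}\ge1$. Choose an $e^{-u}\sigma$-net of $\mathcal F$ in $L_2(\mu^k)$ with at most $D\sigma^{-L}e^{\sqrt{Lp}}$ elements. Let $\pi f$ be a member of the net nearest to $f$. A union bound over the net gives the last term in (a).

The functions $(f-\pi f)/2$ are bounded by 1 and have $L_2(\mu^k)$-norm at most $e^{-u}\sigma$. They form a subclass of $\{(f-g)/2: f,g\in\mathcal F\}$, so their class is $L_2$-dense with exponent $2L$ and parameter $4^LD^2$. Apply Theorem 1 to this class with $p$ in place of $t$, and mark the new quantities by a prime.

We have $p\le p'\le Cp$, and $q'\le Cp\log(e/\Theta)$ by (3.1). Furthermore
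$$
\lambda'\ge\log(e+\Theta e^{2u})\ge\max\Big(1,\,2u-\log\frac1\Theta\Big)\ge\frac{2u}{\log(e/\Theta)} .
$$
Since $\Theta\le1$, it follows that
$$
\Phi'\le C\sigma p^{k/2}\Big(e^{-u}+\frac1u\,\Theta^{1/2}\log^{(k+1)/2}\frac e\Theta\Big)\le\frac{C\sigma p^{k/2}}u=C\sigma L^{1/2}p^{(k-1)/2}.
$$
This proves (a). ∎

Part (b) needs the following estimate. For identically distributed variables it is essentially Theorem 3 of [9]. The Appendix gives a proof for the general case.

**Proposition A.** *If $f$ satisfies (1.3) and $1\le y\le3n\sigma^2$, then*
$$
P\Big(|U_{n,k}(f)|>\sigma\Big(\sqrt{2y}+C+\frac{Cy}{\sigma\sqrt n}\Big)^k\Big)\le e^{-y}.
$$

*Proof of part (b).* Apply (a) to $U_{n,k}$, with $x$ the level in Proposition A for $y=p+\sqrt{Lp}+1$. Note that $y\le3p$ and $\sqrt{2y}\le\sqrt{2p}+C\sqrt L$. The exceptional probability is at most $e^{-p}+e^{-t-2}$.

In the first model we also use (2.2). Apply Theorem 1, with $p+k$ in place of $t$, and Lemma 1(b) to the terms of order less than $k$. They show that
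$$
\sup_{\mathcal F}|k!J_{n,k}(f)-U_{n,k}(f)|\le C\sigma p^{(k-1)/2}
$$
outside an event of probability $e^{-p}$.

The terms of size $C\sigma L^{1/2}p^{(k-1)/2}$ are absorbed by increasing the constant in front of $\sqrt L$ in (b). Finally, $p\ge t+1$ gives $2e^{-p}+e^{-t-2}\le e^{-t}$. ∎

*Proof of Corollary 1.* For the first statement take $p=cu$ and $t=p-\log D-L\log(e/\sigma)$. If $t\le0$, there is nothing to prove. Otherwise the level in Theorem 3(b) is at most $C\sigma p^{k/2}$, which is less than $x$ for small $c$.

For the second statement take $p=(1-\varepsilon)u/2$, the same formula for $t$, and $M\ge e$. The claim is trivial unless $p>\log D+L\log(M/\sigma)$. In that case $t>0$ and $L\le p/\log M$. The level in Theorem 3(b) is then less than $x$ if $M$ is large and $\delta$ is small. ∎

*Remark.* The factor $\sqrt2$ is optimal. Let $r_1,r_2,\dots$ be independent Rademacher functions, and put $N=\max(1,\lfloor D\sigma^{-L}\rfloor-1)$. Take the functions $\sigma r_i(x_1)\cdots r_i(x_k)$, $i\le N$, and add the zero function if $D\sigma^{-L}\ge2$. This class satisfies our conditions, since for $\varepsilon>\sigma$ a single ball covers it.

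As $n\to\infty$, the $N$ integrals converge jointly in law to $\sigma H_k(\eta_i)$. Here $H_k$ is the Hermite polynomial with leading coefficient 1, and the $\eta_i$ are independent and standard normal. Since $N\ge D\sigma^{-L}/3$, the upper $e^{-t}$-quantile of $\max_i\sigma|H_k(\eta_i)|$ is $(1+o(1))\sigma(2p)^{k/2}$ when $t\ge1$ and $p/L\to\infty$.

## 6. The proof of Theorem 2

Put $\ell=\min(\lfloor L/2\rfloor,n)$. We regard $\Phi$ as a function of $n$, $\sigma$, $L$ and $h$.

**Proposition 2.** *There is $B=B(k)\ge1$ with the following property. For all $h\ge L\ge2$ there are a non-atomic probability space $Y$ and a finite class $\mathcal G\ni0$ of canonical functions on $Y^k$ satisfying (1.3), such that:*

*(i) $\mathcal G$ is $L_2$-dense with exponent $L$ and parameter $(ek)^L$;*

*(ii) $\mathcal G$ has at most $(ekr/\ell)^\ell$ restrictions to any $r\ge\ell$ points of $Y^k$;*

*(iii) $P(\sup_{\mathcal G}|Z(g)|\ge c\Phi)\ge e^{-Bh}$.*

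*Deduction of Theorem 2.* Apply the proposition with $L+h/B$ in place of $h$. This reduces $\Phi$ by at most a constant factor. Put
$$
\gamma=e^{-B-3}/k,\qquad M=\lfloor D(ek\gamma)^{-L}\rfloor,\qquad X=Y^M .
$$
Let $\mathcal F$ be the union of $M$ copies of $\gamma\mathcal G$, where the $i$-th copy acts on the $i$-th coordinate of $Y^M$.

For $\varepsilon>\gamma$ the zero function is an $\varepsilon$-net of $\mathcal F$. For $\varepsilon\le\gamma$ there is a net of at most $M(ek\gamma/\varepsilon)^L\le D\varepsilon^{-L}$ elements. So $\mathcal F$ has parameter $D$ and exponent $L$.

The suprema over the $M$ copies are independent. Each reaches $c\Phi$ with probability at least $\pi=e^{-BL-h}$, and $M\pi\ge\frac12e^{L-t}\ge2e^{-t}$. One of them therefore reaches this level with probability at least $1-\exp(-2e^{-t})\ge e^{-t}$.

Finally, if the subgraphs shatter $r\ge\ell$ points, then $2^r\le M(ekr/\ell)^\ell$. Hence $r\le C(\ell+\log M)\le C(L+\log D)$. ∎

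The proof of Proposition 2 uses three elementary facts.

**(F1)** Let $W$ be a sum of pairwise non-positively correlated indicators, with $EW\ge c_0$. Then $P(W\ge EW/2)\ge c_0/(4+4c_0)$. This is the Paley–Zygmund inequality.

**(F2)** For $y\ge1$, a sum of $n'\ge1$ independent signs is at least $c\sqrt{n'\min(y,n')}$ with probability at least $e^{-Cy}$. To see this, split the sum into $\lfloor\min(y,n')\rfloor$ nearly equal blocks, and use the Paley–Zygmund inequality and symmetry in each block.

**(F3)** For integers $1\le d\le n'$,
$$
P\big(\mathrm{Bin}(n',a)\ge d\big)\ge\big(\tfrac14\min(1,n'a/d)\big)^d .
$$
To see this, require a success in each of $d$ nearly equal blocks.

*Proof of Proposition 2.* Take the uniform distribution on
$$
Y=\{0,\dots,k\}\times\{1,\dots,N\}\times\{-1,1\}^{N+1}\times[0,1],
$$
with $N$ chosen below. We call the first coordinate of a point its *type* and the second its *cell*. Its signs are $\omega_0,\dots,\omega_N$. Let $\chi_s$ be the indicator of type $s$.

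If $\phi_1,\dots,\phi_k$ have zero integrals and disjoint supports, then
$$
Z(\phi_1\otimes\dots\otimes\phi_k)=n^{-k/2}\prod_{s=1}^k\sum_{j=1}^n\phi_s(\xi_j).\tag{6.1}
$$
With probability at least $c$, each of the types $1,\dots,k$ occurs at least $n_0=\lceil n/(2k+2)\rceil$ times. We condition on the types, on this event. Since $h\ge2$, constant factors in probabilities can be absorbed in $e^{-Bh}$.

We give three examples. In the first two, $A'\ge2$ is any constant depending only on $k$.

**Example 1: $\Phi_1$ is attained if $p\le A'h$.** Take $N=1$ and
$$
\mathcal G=\Big\{0,\ \sigma\prod_s\omega_0(x_s)\chi_s(x_s)\Big\}.
$$
Properties (i) and (ii) are clear. By (6.1) and (F2), the level $c\sigma\min(h,n)^{k/2}$ is reached with probability at least $e^{-Ch}$.

In the other two examples $\mathcal G=\{g_S\}$, where $S$ runs over the sets of at most $\ell$ cells, and $g_\emptyset=0$. The value $g_S(x)\in\{-1,0,1\}$ depends on $S$ only through which of the cells of $x_1,\dots,x_k$ belong to $S$. Removing cells from $S$ either leaves this value unchanged or turns it into zero.

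This gives (ii). To check (i), fix $\nu$ and $\varepsilon$. Call a cell large if it contains one of $x_1,\dots,x_k$ with $\nu$-probability at least $\varepsilon^2/\ell$. There are at most $k\ell/\varepsilon^2$ large cells. Removing the other cells from $S$ moves $g_S$ by less than $\varepsilon$ in $L_2(\nu)$. So there is a net of at most $(ek/\varepsilon^2)^\ell\le(ek)^L\varepsilon^{-L}$ elements.

**Example 2: $\Phi_1$ is attained if $p\le A'n\sigma^{2/k}$.** By Example 1 we may assume $p>2h$. Then $\log\frac1\sigma>1$ and $p\le2L\log\frac1\sigma$. Also $\ell\ge cL$, since $L\le A'n$. Take $N=\lceil\ell\sigma^{-2/k}\rceil$ and
$$
g_S=\prod_{s=1}^k\omega_0(x_s)\chi_s(x_s)\,1\{\operatorname{cell}(x_s)\in S\}.
$$
Condition (1.3) holds, since $(\ell/N)^k\le\sigma^2$.

Put $\kappa=n_0/N$. Then $\kappa\ge cn\sigma^{2/k}/\ell\ge c\log\frac1\sigma$. By (F1), a given cell contains at least $\kappa/2$ sample points of each of the types $1,\dots,k$ with probability at least $c$. Hence with probability at least $c$ there are at least $cN$ such cells. Condition on the cells of the sample points, on this event.

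Apply (F2) with $y=\max(1,c_1\log\frac1\sigma)$ and a small $c_1$. In each of these cells, independently, all $k$ sums of the signs $\omega_0$ exceed $c(\kappa\log\frac1\sigma)^{1/2}$ with probability at least $c\sigma^{2/k}$. By (F1), with probability at least $c$ this happens in at least $c\ell$ cells. Let $S$ consist of between $c\ell$ and $\ell$ of them. By (6.1),
$$
Z(g_S)\ge n^{-k/2}\Big(c\ell\sqrt{\kappa\log\tfrac1\sigma}\Big)^k\ge c\sigma\Big(\ell\log\tfrac1\sigma\Big)^{k/2}\ge c\Phi_1.
$$

**Example 3: $\Phi_2$ is attained if $m\ge An\sigma^2$, where $A=A(k)$ is large.** In this case $\Theta\ge1$. Take $N=\lceil\ell/\sigma^2\rceil$. Put $i(u)=u$ if $p>2h$ and $h<\log n$, and $i(u)=0$ otherwise. Define
$$
g_S=\sum_{u\in S}1\{\operatorname{cell}(x_1)=u\}\,(\chi_1-\chi_0)(x_1)\prod_{s=2}^k\omega_{i(u)}(x_s)\chi_s(x_s).
$$
Condition (1.3) holds, since $\ell/N\le\sigma^2$.

Let $N_u^1$ and $N_u^0$ count the sample points of types 1 and 0 in cell $u$. Put $R_u=\prod_{s=2}^k\sum_j\omega_{i(u)}(\xi_j)\chi_s(\xi_j)$. Then
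$$
Z(g_S)=n^{-k/2}\sum_{u\in S}(N_u^1-N_u^0)R_u .
$$
The families $(N^0_u)$, $(N^1_u)$ and $(R_u)$ are conditionally independent. Call $u$ *good* if $R_u\ge c(nq)^{(k-1)/2}$, with a small constant $c$.

It is enough to find, with probability at least $e^{-Ch}$ and using only $(N_u^1)$ and $(R_u)$, a set $S$ of at most $\ell$ good cells such that
$$
\sum_{u\in S}N_u^1\ge cm,\qquad\sum_{u\in S}N_u^1R_u\ge\frac{4n}N\sum_{u\in S}R_u.\tag{6.2}
$$
Indeed, $EN_u^0\le n/N$. Markov's inequality then gives $\sum_SN^0_uR_u\le\frac12\sum_SN^1_uR_u$ with conditional probability at least $\frac12$. On that event $Z(g_S)\ge c\Phi_2$.

*Suppose first that $p\le2h$.* By (3.1), $q\le C\min(h,n)$. All $R_u$ are equal, so by (F2) all cells are good with probability at least $e^{-Ch}$.

Take $S=\{1,\dots,\ell\}$ and $d=\min(n_0,\lceil m\rceil)$. We have $\ell/N\ge\sigma^2/2$ and $d\le2p$. By (F3), $\sum_SN_u^1\ge d$ with probability at least $e^{-Cd\lambda}$. Here $d\lambda\le p+\lambda\le Ch$. Since $d\ge m/(2k+2)$, relation (6.2) holds for large $A$.

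*Suppose now that $p>2h$.* Then $p\le2L\log\frac1\sigma$. We claim that, with probability at least $e^{-Ch}$, the proportion $\beta$ of good cells satisfies
$$
\beta\ge c\max(\sigma,\ell/n).\tag{6.3}
$$
If $h\ge\log n$, all cells are good with this probability, as before.

If $h<\log n$, then $q\le2\log n$. Apply (F2) with $y=\max(1,c_1\log n)$ and a small $c_1$. It shows that the cells are good independently, each with probability at least $cn^{-1/4}$. Now $\ell<\log n$ and $n\sigma^2\le p\le2\log n\,\log\frac1\sigma$. These imply $n^{-1/4}\ge c\max(\sigma,\ell/n)$. In particular the expected number of good cells is at least $c$, and (6.3) follows from (F1).

Fix the $R_u$ so that (6.3) holds. Put $d=\lceil m/(A_1\ell)\rceil$ with a large constant $A_1$, and let $W$ be the number of good cells with $N_u^1\ge d$. We show that $EW\ge c\ell$.

If $d=1$, then (F3) and (6.3) give $EW\ge c\beta\min(N,n)\ge c\ell$.

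If $d\ge2$, then $\ell<n$, so $\ell\ge L/4$. Moreover $d\le2m/(A_1\ell)\le n_0$ and $Nd/n_0\le Ce^\lambda$. By (F3), $P(N_u^1\ge d)\ge e^{-Cd\lambda}$, with $C$ independent of $A_1$. Since
$$
d\lambda\le\frac{2p}{A_1\ell}\le\frac{16}{A_1}\log\frac1\sigma,
$$
this probability is at least $\sigma$ when $A_1$ is large. Hence $EW\ge\beta N\sigma\ge c\ell$.

The events $\{N_u^1\ge d\}$ are pairwise non-positively correlated. Indeed, given $N^1_u$, the count in another cell is binomial and stochastically decreasing in $N_u^1$. By (F1), $W\ge c\ell$ with probability at least $c$.

Let $S$ consist of $\min(W,\ell)$ of these cells. Then $\sum_SN^1_u\ge c\ell d\ge cm$. Also $d\ge(A/A_1)n/N\ge4n/N$ if $A\ge4A_1$. So (6.2) holds, and Example 3 is complete.

*The examples cover all cases.* Fix $A$ as in Example 3, and then take $A'$ large.

- Let $m<An\sigma^2$ and $m=n$. Then $\sigma^2>1/A$ and $p\ge n$. So $\Phi_2\le C\Phi_1$ and $p\le A'h$, and Example 1 applies.
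- Let $m<An\sigma^2$ and $m<n$. Then $\Theta/\lambda<A$, so $\Theta\le A'$. By Lemma 1(b), $\Phi_2\le C\Phi_1$, and Example 2 applies.
- Let $m\ge An\sigma^2$ and $p\le n\sigma^{2/k}$. Take the better of Examples 2 and 3.
- Let $m\ge An\sigma^2$ and $p>n\sigma^{2/k}$. Example 3 suffices, because $\Phi_1\le C\Phi_2$. This inequality follows from Lemma 1(a) if $m=n$, and from Lemma 1(c) if $m<n$ and $k\ge2$. If $m<n$ and $k=1$, it follows from $\Phi_1\le\Theta^{-1/2}\lambda\Phi_2$.

Proposition 2, and with it Theorem 2, is proved. ∎

## Appendix. The proof of Proposition A

As in [9], we estimate moments by a sum over diagrams. For $\mathbf j=(j_1,\dots,j_k)$ put
$$
f_{\mathbf j}(x_1,\dots,x_k)=\int f\,d\prod_s(\delta_{x_s}-\mu_{j_s}).
$$
Give $\{1,\dots,n\}\times X$ the probability measure $\tilde\mu=\frac1n\sum_j\delta_j\times\mu_j$, and define
$$
F\big((j_1,x_1),\dots,(j_k,x_k)\big)=|f_{\mathbf j}(x_1,\dots,x_k)|.
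$$
Then $F\le2^k$. Also $\int F^2d\tilde\mu^k\le\sigma^2$, since $f\mapsto f_{\mathbf j}$ is an orthogonal projection in $L_2(\prod_s\mu_{j_s})$.

Let $r$ be even and $M=kr$. Expand $EU_{n,k}(f)^r$, and arrange the $M$ summation indices in $r$ rows of length $k$. Group the terms according to the partition of these positions given by equal indices. No block meets a row twice, and partitions with a one-point block contribute zero.

A partition with $b$ blocks contributes at most $n^{b-M/2}$ times the $\tilde\mu^b$-integral of a product of $r$ factors $F$, with one variable for each block. Mark two positions in each block. At most $M-2b$ rows contain an unmarked position, and we bound their factors by $2^k$. Every variable occurs in at most two of the other factors. Applying the Schwarz inequality to one variable at a time, we bound the integral by $\sigma^r(2^k/\sigma)^{M-2b}$.

With $\Lambda=4^{-k}n\sigma^2$, the contribution of the partition is thus at most $\sigma^r\Lambda^{b-M/2}$. The sum of $\Lambda^b$ over all partitions without one-point blocks is the $M$-th central moment of a Poisson variable $N$ with mean $\Lambda$. Hence
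$$
EU_{n,k}(f)^r\le\sigma^rE\eta^M,\qquad\eta=(N-\Lambda)/\sqrt\Lambda .
$$

All moments of $\eta$ are non-negative. So for $z>0$,
$$
E\eta^M\le M!\,z^{-M}Ee^{z\eta}\le M!\,z^{-M}\exp\Big(\frac{z^2}2e^{z/\sqrt\Lambda}\Big).
$$
Let $M$ be the smallest multiple of $2k$ with $M\ge2y$. Then $M\le Cy\le C\Lambda$. Take $z=\sqrt M$ and use $M!\le e\sqrt M(M/e)^M$. We obtain
$$
(E\eta^M)^{1/M}\le\sqrt{\frac Me}\,\exp\Big(\frac1{\sqrt M}+C\sqrt{\frac M\Lambda}\Big)\le e^{-1/2}\Big(\sqrt{2y}+C+\frac{Cy}{\sigma\sqrt n}\Big).
$$
Markov's inequality now bounds the probability in Proposition A by $e^{-M/2}\le e^{-y}$. ∎
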